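\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=3.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gt}{\widetilde{\mathcal{G}}}
\newcommand{\Et}{\widetilde{\mathcal{E}}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\HS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lact}{\triangleright}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\renewcommand{\O}{\operatorname{O}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Imp}{\operatorname{Imp}}
\newcommand{\Lag}{\operatorname{Lag}}
\newcommand{\Spin}{\operatorname{Spin}}
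\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dG}{\mathrm{d}\Gamma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\setlist{topsep=0.2em,itemsep=0em}

\title{A necessary and sufficient condition for smooth Fock bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Kristel and Waldorf construct smooth bundles of fermionic Fock spaces from a Lie group that maps norm-smoothly to the restricted orthogonal group. We remove the norm hypothesis and determine exactly when the construction is possible. The answer is a smooth version of the Shale--Stinespring theorem, and it needs no structure group. For Banach Lie groups, gauge groups and diffeomorphism groups, the condition on the polarization reduces to the smoothness of one real function. As applications we obtain smooth Fock bundles for families of Dirac operators on fibre bundles with closed fibres, and a smooth reparametrization action on the spinor bundle on loop space.
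\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a complex Hilbert space with a real structure, let $L\subset V$ be a Lagrangian with orthogonal projection $P_L$, and let $\F_L$ be the Fock representation of the Clifford C$^*$-algebra $\Cl(V)$. By a theorem of Shale and Stinespring \cite{SS,PR}, an orthogonal transformation $g$ of $V$ is implemented by a unitary operator on $\F_L$ if and only if $[g,P_L]$ is Hilbert--Schmidt. These transformations and their implementers form a central extension
\begin{equation}\label{eq:ce}
1\to \U(1)\to \Imp_L(V)\to \O_L(V)\to 1 .
\end{equation}
Transition functions with values in $\O_L(V)$ therefore define a projective bundle of Fock spaces. In this article we determine when that bundle can be made smooth.

Kristel and Waldorf \cite{KW} gave this question a precise meaning. They replace $\F_L$ and $\Cl(V)$ by \emph{riggings}, that is, dense subspaces with a finer Fr\'echet topology. Their main theorem \cite[Theorem A]{KW} starts from a Fr\'echet Lie group $\G$ and a homomorphism $\omega:\G\to\O_L(V)$ that is smooth for the Banach Lie group structure of $\O_L(V)$. Let $\Gt$ be the pullback of \eqref{eq:ce}. They associate to every lift $\Et$ of a principal $\G$-bundle to $\Gt$ a rigged Hilbert space bundle of Fock spaces with a smooth Clifford multiplication.

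The hypothesis forces $\omega$ to be continuous in the operator norm. This excludes every unbounded generator, and with it the action of diffeomorphisms on spinors, even the rotations of the circle. The sequel \cite{KWfusion} keeps this setting. Ludewig \cite{Lu} proves that the lift is necessary for a continuous spinor bundle on loop space, and treats smoothness on the level of the obstruction gerbe.

We first describe the representation theory. Let $J_L=i(P_L-P_L^\perp)$, and let $\Pol$ be the affine space of real skew-adjoint operators that differ from $J_L$ by a Hilbert--Schmidt operator. The Shale--Stinespring theorem says that $g$ is implementable if and only if conjugation by $g$ preserves $\Pol$. A \emph{rigging of $(V,\Pol)$} consists of a rigging of $V$, invariant under the real structure, and an affine Fr\'echet subspace of $\Pol$ that contains a complex structure. We prove the following.
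\begin{itemize}
\item An arbitrary collection of families in $\O_L(V)$ can be implemented smoothly on a rigging of $\F_L$ if and only if it acts smoothly on a rigging of $(V,\Pol)$. A smooth Clifford multiplication can then always be arranged (Theorem \ref{th:ss}).
\item Every vector close to a vacuum has a unique nearest vacuum, which depends smoothly and equivariantly on the vector (Proposition \ref{prop:nearest}). This is the reason why the condition is necessary.
\item If a Fr\'echet Lie group has \emph{bounded adjoint action} (Definition \ref{def:ad}), then every smooth vector of a locally bounded Banach representation lies in a Fr\'echet subspace with smooth action (Proposition \ref{prop:vector}). This class contains all Banach Lie groups, and the gauge groups and diffeomorphism groups of compact manifolds.
\end{itemize}
These results give the sharp form of \cite[Theorems A and B]{KW}.

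\begin{maintheorem}\label{th:A}
Let $\G$ be a Fr\'echet Lie group and let $\omega:\G\to\O_L(V)$ be a homomorphism of abstract groups. Then the following two conditions are equivalent.
\begin{enumerate}[(i)]
\item $\Gt$ can be made a central extension of Fr\'echet Lie groups that acts smoothly on a rigging of $\F_L$.
\item $\G$ acts smoothly on a rigging of $(V,\Pol)$.
\end{enumerate}
They imply the next condition, and are equivalent to it if $\G$ has bounded adjoint action.
\begin{enumerate}[(i),start=3]
\item $\G$ acts smoothly on a rigging of $V$, and for some Lagrangian $L'$ equivalent to $L$ the function
$g\mapsto \|[\omega(g),P_{L'}]\|_2^2$ is smooth near the identity.
\end{enumerate}
If (ii) holds, there are riggings $\F^\infty\subset\F_L$ and $\Cl^\infty\subset\Cl(V)$ with the following property. For every Fr\'echet principal $\G$-bundle $\mc E$ and every lift $\Et$ to $\Gt$, the associated bundle
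\[
(\Et\times\F^\infty)/\Gt
\]
is a rigged Hilbert space bundle and a rigged module bundle for $(\mc E\times\Cl^\infty)/\G$. Without a lift there is a rigged module bundle twisted by the lifting gerbe, and every lift untwists it to the bundle above.
\end{maintheorem}

Condition (i) is exactly what is needed for associated bundles to be smooth (Remark \ref{rem:needed}), so (ii) cannot be weakened. One might hope for two simpler statements, and we show that both are false. First, the second half of (iii) is not automatic, even for $\G=\ell^2$ (Example \ref{ex:one}). Second, (iii) does not imply (ii) for all Fr\'echet Lie groups (Example \ref{ex:two}).

The criterion does not depend on the presence of a Lie group.

\begin{maintheorem}\label{th:B}
Let $g_{ij}$ be a cocycle with values in $\O_L(V)$ on an open cover of a Fr\'echet manifold. If the $g_{ij}$ act smoothly on a common rigging of $(V,\Pol)$, then their implementers form a Fr\'echet bundle gerbe $\mathscr G$, and the Fock spaces form a $\mathscr G$-twisted rigged module bundle for a rigged Clifford bundle. A smooth Fock bundle for $(g_{ij})$, in the sense of Definition \ref{def:fockbundle}, exists if and only if there is such a rigging and $\mathscr G$ is trivializable.
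\end{maintheorem}

In geometric situations the riggings can be written down. If $V$ and $\Pol$ are rigged by the powers of a positive operator, then $\F_L$ can be rigged by the powers of its second quantization $H$ (Theorem \ref{th:energy}). For the identity operator this gives back the bundles of \cite{KW} with their original fibres (Corollary \ref{cor:number}). For an elliptic operator it gives the following.

\begin{maintheorem}\label{th:C}
Consider a smooth family of closed manifolds over a connected Fr\'echet manifold, with a smooth family of real skew-adjoint elliptic operators of first order whose kernels have even dimension. Then the Fock spaces of the spectral Lagrangians form a twisted rigged module bundle with typical fibre $\bigcap_k\dom H^k$, on which the smooth sections act by smooth Clifford multiplication. Every trivialization of the twisting gerbe untwists it to a smooth Fock bundle.
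\end{maintheorem}

This covers all families of complex self-adjoint Dirac operators. Their Fock spaces and the gerbe, which represents the Hamiltonian anomaly, are well known \cite{CMM,Lott,BMW}; what we add is the smooth structure on the Fock spaces. The case of a fixed manifold with varying gauge field is the application postponed in the introduction of \cite{KW}. We also show that the odd spinor bundle on loop space has a rigging on which reparametrizations act smoothly (Theorem \ref{th:loop}). The rigging of \cite{KW} does not have this property.

Several sufficient conditions for (i) were known. Neeb proved that the spin representation of the Banach Lie group $\Imp_L(V)$ is smooth \cite{Ne1}, and that Banach Lie groups act smoothly on their smooth vectors \cite{Ne2}. Neeb, Salmasian and Zellner \cite{NSZ} proved the latter for semibounded representations, and showed that a single operator then determines the smooth vectors. Loop groups and $\Diff(S^1)$ were treated by energy estimates in \cite{GW,TL}. So the fibres in Corollary \ref{cor:number} and Theorem \ref{th:loop} can also be obtained from these sources. Our Lie group structure on $\Gt$ follows the idea of Janssens and Neeb \cite{JN}, and the passage from a scalar function to an orbit map is an affine analogue of \cite[Theorem 7.2]{Ne2}. Approximating a state by the determinant of maximal overlap is a familiar device in many-body physics. As far as we know, the necessity statements are new, as is sufficiency without a Banach or positive energy hypothesis.

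Section \ref{sec:riggings} contains general constructions of riggings. Section \ref{sec:fock} applies them to Fock spaces. Theorems \ref{th:A} and \ref{th:B} and the counterexamples are in Section \ref{sec:bundles}, and the applications are in Section \ref{sec:applications}.

\section{Riggings of Banach spaces}\label{sec:riggings}

In this section we construct Fr\'echet spaces on which given operators act smoothly. The space of all smooth vectors is not available for this purpose: for a Fr\'echet Lie group it need not be a Fr\'echet space \cite[Example 4.8]{Ne2}.

\subsection{Smooth families}

A \emph{Fr\'echet subspace} of a Banach space $K$ is a linear subspace $E$ with a Fr\'echet topology for which the inclusion is continuous. It is a \emph{rigging} if it is dense. We describe its topology by norms $\|\cdot\|\le|\cdot|_1\le|\cdot|_2\le\dots$. By the closed graph theorem the topology is unique, and a bounded operator that preserves $E$ is continuous on $E$.

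\begin{definition}
Let $\mc X$ be a Fr\'echet manifold. A family $T(x)$, $x\in\mc X$, of linear or affine maps is \emph{smooth on $E$} if $(x,v)\mapsto T(x)v$ is a smooth map $\mc X\times E\to E$. A family of invertible maps \emph{acts smoothly on $E$} if both $T$ and $T^{-1}$ are smooth on $E$.
\end{definition}

We use three standard facts; see \cite[Chapter I and 12.4]{KM}.
\begin{enumerate}[label=(C\arabic*)]
\item A map between Fr\'echet manifolds is smooth if and only if it sends smooth curves to smooth curves.
\item A curve $f$ in a Fr\'echet space is smooth if and only if, for each $r\ge0$ and each compact interval $I$, its divided differences $f[t_0,\dots,t_r]$ at distinct points of $I$ are bounded. In that case $r!\,f[t_0,\dots,t_r]$ lies in the closed convex hull of $f^{(r)}(I)$.
\item Continuous linear operators $T_t$, $t\in\R$, on a Fr\'echet space $E$ are smooth on $E$ if and only if all curves $t\mapsto T_tv$ are smooth. In that case each derivative $\partial_t^rT_t$ is equicontinuous on compact intervals.
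\end{enumerate}
By (C1) it suffices to test families parametrized by $\R$. The sum of two Fr\'echet subspaces is a Fr\'echet subspace in the quotient topology. By (C3), a linear family that is smooth on both is smooth on the sum.

We follow the terminology of \cite[Section 2]{KW}. A \emph{rigged Hilbert space} is a rigging of a Hilbert space. A \emph{rigged C$^*$-algebra} is a rigging of a C$^*$-algebra that is a Fr\'echet $*$-subalgebra. A \emph{rigged module} is a rigging of a Hilbert space representation to which the action restricts continuously. The corresponding bundles are Fr\'echet vector bundles with local trivializations that preserve these structures.

\subsection{Riggings from weighted generators}

A \emph{weighted system} in a real or complex Banach space $K$ consists of a set $\Xi$ and, for each $\xi\in\Xi$, a vector $[\xi]\in K$ and numbers $0<w_1(\xi)\le w_2(\xi)\le\dots$ with $\|[\xi]\|\le w_1(\xi)$. Let $B_k$ be the absolutely convex hull of the vectors $[\xi]/w_k(\xi)$, closed in $K$, and let $\|\cdot\|_k$ be its Minkowski functional. As $B_k$ is closed and bounded, its span is a Banach space with norm $\|\cdot\|_k$. The intersection $K^\infty$ of these Banach spaces is a Fr\'echet subspace of $K$. It contains all $[\xi]$, and $\|[\xi]\|_k\le w_k(\xi)$.

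\begin{lemma}\label{lem:weights}
Let $b_t$, $t\in\R$, be bounded operators on $K$ such that all curves $b_t[\xi]$ are smooth in $K$. Suppose that for all $k\ge1$, $r\ge0$ and compact intervals $I$ there are $m$ and $C$ with
\begin{equation}\label{eq:weights}
\|\partial_t^r\, b_t[\xi]\|_k\le C\,w_m(\xi)\qquad(t\in I,\ \xi\in\Xi).
\end{equation}
Then $b$ is smooth on $K^\infty$.
\end{lemma}

\begin{proof}
A divided difference $b[t_0,\dots,t_r]$ at points of $I$ is a bounded operator on $K$. By \eqref{eq:weights} and (C2) it maps each $[\xi]/w_m(\xi)$ into $CB_k$. This set is closed and absolutely convex, so all of $B_m$ is mapped into it. Thus for $v\in K^\infty$ the curve $b_tv$ lies in $K^\infty$ and has locally bounded divided differences there. Now apply (C2) and (C3).
\end{proof}

\begin{lemma}\label{lem:algebra}
Let $E$ be a real Fr\'echet subspace of the self-adjoint part of a unital C$^*$-algebra. There is a unital Fr\'echet $*$-subalgebra $\langle E\rangle\supset E$, continuously included in the C$^*$-algebra, such that every family of $*$-automorphisms that is smooth on $E$ is smooth on $\langle E\rangle$.
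\end{lemma}

\begin{proof}
Take the words $e_1\cdots e_n$, $n\ge0$, in non-zero elements of $E$, with weights $k^n\prod_i|e_i|_k$. Then $B_kB_k\subset B_k$ and $B_k^*=B_k$, so we obtain a Fr\'echet $*$-algebra. Along a curve of automorphisms, the $r$-th derivative of the image of a word is a sum of $n^r$ words. By (C3) each has $k$-th weight at most $(kC)^n\prod_i|e_i|_m$, with $C$ and $m$ independent of the word. Since $n^r\le r!\,e^n$, this gives \eqref{eq:weights}.
\end{proof}

The next result transports riggings along non-linear equivariant maps. We say that a map $\Phi$ from an open subset of a Banach space to a Banach space has \emph{bounded derivatives} if it is smooth and $\sup_z\|d^n\Phi(z)\|<\infty$ for each $n\ge1$. By the Cauchy estimates, a real analytic map has bounded derivatives on some neighbourhood of each point.

\begin{proposition}\label{prop:transport}
Let $K_0$ and $K$ be real Banach spaces, $E\subset K_0$ a Fr\'echet subspace, $Z\subset K_0$ open, and let $\Phi:Z\to K$ have bounded derivatives. Then there is a Fr\'echet subspace $K^\infty\subset K$ that contains $\Phi(Z\cap E)$ and has the following property. Let $a_t$ be continuous affine maps of $K_0$ that preserve $Z$ and are smooth on $E$. Let $b_t$ be linear operators on $K$ with locally bounded norms such that $\Phi\circ a_t=b_t\circ\Phi$. Then $b$ is smooth on $K^\infty$.
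\end{proposition}

\begin{proof}
Put $M_n=1+\max_{1\le j\le n}\sup_z\|d^j\Phi(z)\|$. For $\xi=(z;h_1,\dots,h_n)$ with $n\ge0$, $z\in Z\cap E$ and $h_i\in E\setminus\{0\}$, set
\[
[\xi]=d^n\Phi(z)(h_1,\dots,h_n),\qquad
w_k(\xi)=k^nM_{n+k}\,(1+\|\Phi(z)\|)\,(1+|z|_k)^k\prod_{i}|h_i|_k .
\]
This is a weighted system, and we let $K^\infty$ be its Fr\'echet space. If $a_t'$ is the linear part of $a_t$, the chain rule gives
\[
b_t[\xi]=d^n\Phi(a_tz)(a_t'h_1,\dots,a_t'h_n).
\]
This curve is smooth in $K$. Its $r$-th derivative is a sum of at most $(n+r)^r\le r!\,e^{n+r}$ vectors $[\xi']$. Each $\xi'$ has base point $a_tz$, one entry $\partial_t^{l}a'_th_i$ for each $i$, and at most $r$ further entries $\partial_t^la_tz$, where always $l\le r$.

Fix $k$, $r$ and $I$. By (C3) there are $m$ and $C\ge1$ such that, for $t\in I$ and $0\le l\le r$,
\[
\|b_t\|\le C,\qquad |\partial_t^la'_th|_k\le C|h|_m,\qquad 1+|\partial_t^la_tz|_k\le C(1+|z|_m).
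\]
It follows that
\[
w_k(\xi')\le (kC)^{n+r}C^{k+1}M_{n+k+r}\,(1+\|\Phi(z)\|)\,(1+|z|_m)^{k+r}\prod_i|h_i|_m .
\]
So \eqref{eq:weights} holds, with $m$ replaced by any integer at least $\max\{m,k+r,ekC\}$.
\end{proof}

\subsection{Riggings from smooth vectors}

Let $\G$ be a Fr\'echet Lie group with Lie algebra $\g$. For a curve $c$ in $\G$ we write $\delta c=c^{-1}\dot c$.

\begin{definition}\label{def:ad}
A continuous seminorm $p$ on $\g$ is \emph{admissible} if $p(\Ad_gX)\le C(g)p(X)$ for a locally bounded function $C$ on $\G$. The group has \emph{bounded adjoint action} if the admissible seminorms define the topology of $\g$.
\end{definition}

Sums and multiples of admissible seminorms are admissible. Banach Lie groups have bounded adjoint action. So do mapping groups, gauge groups and diffeomorphism groups of compact manifolds, because the $C^k$-norms are admissible.

\begin{proposition}\label{prop:vector}
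Let $\G$ have bounded adjoint action, and let it act linearly on a Banach space $K$ with locally bounded operator norms. If the orbit map of $v\in K$ is smooth, then $v$ lies in a Fr\'echet subspace on which $\G$ acts smoothly.
\end{proposition}

\begin{proof}
Let $p$ be admissible. Let $K_p$ consist of the $\xi\in K$ for which there is a linear map $\g\to K$, $X\mapsto X\xi$, with two properties. The norm $\|\xi\|+\sup_{p(X)\le1}\|X\xi\|$ is finite, and for every smooth curve $c$ in $\G$ the curve $c(t)\xi$ is $C^1$ with derivative $c(t)(\delta c(t)\,\xi)$. The space $K_p$ is complete, since for a Cauchy sequence these curves and their derivatives converge locally uniformly. As $X(g\xi)=g((\Ad_g^{-1}X)\xi)$, the group acts on $K_p$ with locally bounded norms.

We claim that, for a suitable $p$, the orbit map of $v$ is a smooth map into $K_p$. Choose an admissible $p_0$ with $\|Xv\|\le p_0(X)$ and $\|XYv\|\le p_0(X)p_0(Y)$. Let $\kappa$ be a chart from a neighbourhood of $0\in\g$ to $\G$ with $\kappa(0)=1$ and $d\kappa(0)=\mathrm{id}$, and put $\gamma_X(s)=\kappa(sX)$. Both $Y_s=\delta\gamma_X(s)$ and $\partial_sY_s$ are continuous functions of $(sX,X)$ that vanish at $(0,0)$. Hence there is an admissible $p\ge p_0$ such that for $p(X)\le1$ and $|s|\le1$ the element $\gamma_X(s)$ is defined, its operator norm is uniformly bounded, and $p_0(Y_s),p_0(\partial_sY_s)\le1$.

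Let $c$ be a smooth curve in $\G$, let $f(t)=c(t)v\in K_p$, and let $I$ be a compact interval. The constants below are independent of $t\in I$ and of $X$ with $p(X)\le1$. Since $p_0$ is admissible,
\[
\partial_s^2\,\gamma_X(s)f(t)=\gamma_X(s)\big(Y_sY_sf(t)+(\partial_sY_s)f(t)\big)
\]
is bounded. The curves $u_j(t)=2^j(\gamma_X(2^{-j})-1)f(t)$ therefore satisfy
\[
\|u_j-Xf\|_{C^0(I,K)}\le C2^{-j},\qquad \|u_j\|_{C^{3r}(I,K)}\le C_r2^j .
\]
The interpolation inequality $\|u\|_{C^r}\le c_r\|u\|_{C^0}^{2/3}\|u\|_{C^{3r}}^{1/3}$ gives $\|u_{j+1}-u_j\|_{C^r}\le C'_r2^{-j/3}$. Summing over $j$, we see that $\|Xf\|_{C^r(I,K)}$ is bounded independently of $X$. So the divided differences of $f$ are bounded in $K_p$, and the claim follows from (C2) and (C1).

By the claim, $K_p$ satisfies the same hypotheses as $K$. We iterate and obtain Banach spaces $K^0=K$ and $K^{n+1}=(K^n)_{p_n}$. Their intersection $K^\infty$ is an invariant Fr\'echet subspace that contains $v$. The bilinear map $\g\times K^\infty\to K^\infty$ is continuous, since $\|X\xi\|_{K^n}\le p_n(X)\|\xi\|_{K^{n+1}}$. If $\xi_t$ is a smooth curve in $K^\infty$, then $c(t)\xi_t$ is differentiable in each $K^n$, with derivative $c(t)(\delta c(t)\,\xi_t+\dot\xi_t)$. This is a curve of the same form, so $c(t)\xi_t$ is smooth.
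\end{proof}

\section{Smooth implementation on Fock space}\label{sec:fock}

In this section we prove the smooth Shale--Stinespring theorem. Section \ref{sec:vacua} constructs equivariant maps in both directions between Lagrangians and vectors of the Fock space. Section \ref{sec:ss} transports riggings along these maps, and Section \ref{sec:energy} describes explicit riggings.

\subsection{Lagrangians and vacua}\label{sec:vacua}

We refer to \cite{PR} and \cite[Section 3.1]{KW} for the basic theory. Let $\alpha$ be the real structure of $V$, with fixed space $V_\R$. A Lagrangian is a subspace $L$ with $L^\perp=\alpha L$. The Fock space $\F=\F_L$ is the Hilbert sum of the completed exterior powers $\Lambda^nL$, with vacuum $\Omega=1$. We write $\eps(u)$ for exterior multiplication by $u$, and $\iota(w)=\eps(\alpha w)^*$ for $w\in\alpha L$. A vector $v=u+w\in L\oplus\alpha L$ acts by $v\lact\psi=\sqrt2(\eps(u)+\iota(w))\psi$. These operators generate $\Cl(V)\subset\mc B(\F)$, which acts irreducibly. A real vector $v$ acts as a self-adjoint operator of norm $\|v\|$.

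A unitary $U$ \emph{implements} $g\in\O_L(V)$ if $U(v\lact\psi)=gv\lact U\psi$ for all $v$ and $\psi$. It is unique up to a phase. So $\theta_g=U(\cdot)U^*$ is a well-defined automorphism of $\mc B(\F)$, and it extends the Bogoliubov automorphism of $\Cl(V)$.

Let $\HS$ be the real Hilbert space of skew-adjoint Hilbert--Schmidt operators that commute with $\alpha$, so that $\Pol=J_L+\HS$. The group $\O_L(V)$ acts isometrically on $\Pol$ by $g\cdot z=gzg^{-1}$. Through $L'\mapsto J_{L'}$ we identify the Lagrangians equivalent to $L$ with
\[
\Lag=\{J\in\Pol : J^2=-1\}.
\]
This set is a single orbit of $\O_L(V)$. Hence, for $J=J_{L'}\in\Lag$, the vectors annihilated by $\alpha L'$ form a line in $\F$. We denote the orthogonal projection onto this line by $\Pi_J$. It satisfies $\Pi_{g\cdot J}=\theta_g(\Pi_J)$.

We recall the usual coordinates on $\Lag$; see \cite[Chapter 12]{PS}. For $q\in\Lambda^2L$ define $T_q:\alpha L\to L$ by $T_qw=-\iota(w)q$. This identifies $\Lambda^2L$ with the Hilbert--Schmidt operators that are skew for the bilinear form $\langle v,\alpha w\rangle$. The graph of $T_q$ is a Lagrangian. Let $J_q$ be the complex structure that has this graph as its $(-i)$-eigenspace, and put $e^q=\sum_nq^{\wedge n}/n!$.

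\begin{lemma}\label{lem:chart}
The maps $q\mapsto e^q\in\F$ and $q\mapsto J_q\in\Pol$ are real analytic, $e^q$ spans the range of $\Pi_{J_q}$, and
\[
1+\|q\|^2\le\|e^q\|^2\le\exp\|q\|^2 .
\]
Every $J\in\Lag$ with $\Pi_J\Omega\ne0$ is of the form $J_q$.
\end{lemma}

\begin{proof}
Write $q=\sum_j\mu_j\,e_j\wedge f_j$ with orthonormal vectors $e_1,f_1,e_2,\dots$. Then $\|q^{\wedge n}/n!\|^2$ is the $n$-th elementary symmetric function of the $|\mu_j|^2$, and so is at most $\|q\|^{2n}/n!$. This gives the inequalities and the analyticity of $e^q$. Since $\iota(w)e^q=(\iota(w)q)\wedge e^q$, the graph of $T_q$ annihilates $e^q$. The projection onto the graph is $(1+T_q)(1+T_q^*T_q)^{-1}(1+T_q)^*$, where $1+T_q:\alpha L\to V$. Its difference from $P_L^\perp$ is analytic in the Hilbert--Schmidt norm.

Let $J=J_{L'}$, and suppose that the range of $\Pi_J$ contains a vector $\psi$ with $\langle\psi,\Omega\rangle\neq0$. If $u\in L\cap\alpha L'$, then $u\wedge\psi=0$, and the component of degree one shows that $u=0$. The operator $P_L^\perp:\alpha L'\to\alpha L$ is Fredholm, because $P_L-P_{L'}$ is compact. Its kernel is $L\cap\alpha L'$ and its cokernel is $\alpha(L\cap\alpha L')$, so it is invertible. Thus $\alpha L'$ is the graph of a Hilbert--Schmidt operator, which is skew because $\alpha L'$ is isotropic.
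\end{proof}

\begin{proposition}\label{prop:Pi}
The map $J\mapsto\Pi_J$ extends to an $\O_L(V)$-equivariant map with bounded derivatives, from an invariant open neighbourhood of $\Lag$ in $\Pol$ to the self-adjoint part of $\mc B(\F)$.
\end{proposition}

\begin{proof}
If $z\in\Pol$ has distance less than $1$ from $\Lag$, then $-iz$ is self-adjoint and invertible. Let $Q(z)$ be its negative spectral projection, and put $J(z)=i(1-2Q(z))$. This is an orthogonal complex structure that depends equivariantly on $z$.

For $\|z-J_L\|_2<1$, insert the Neumann series of the resolvent into the Riesz integral for $Q(z)$ over the circle $|\zeta+1|=1$. This shows that $Q(z)-P_L^\perp$ is analytic with values in the Hilbert--Schmidt operators. In particular $J(z)\in\Lag$. For $z$ close to $J_L$, the range of $Q(z)$ is the graph of $P_LQ(z)\big(P_L^\perp Q(z)|_{\alpha L}\big)^{-1}$. So $J(z)=J_{q(z)}$ with $q(z)$ analytic.

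By Lemma \ref{lem:chart}, $z\mapsto\Pi_{J(z)}$ is analytic near $J_L$, and hence has bounded derivatives on a ball around $J_L$. The group acts isometrically on both sides, so the same bounds hold on the union of the translates of this ball.
\end{proof}

\begin{proposition}\label{prop:nearest}
There is an $\Imp_L(V)$-invariant open neighbourhood $Z$ of $\Omega$ in $\F$ such that, for $\psi\in Z$, the function $J\mapsto\|\Pi_J\psi\|$ on $\Lag$ attains its maximum at exactly one point $\rho(\psi)$. The map $\rho:Z\to\Pol$ has bounded derivatives, and $\rho(U\psi)=g\cdot\rho(\psi)$ whenever $U$ implements $g$.
\end{proposition}

\begin{proof}
The function
\[
\phi(\psi,q)=\|\Pi_{J_q}\psi\|^2=|\langle\psi,e^q\rangle|^2/\|e^q\|^2
\]
is real analytic, and $\phi(\Omega,q)=1-\|q\|^2+O(\|q\|^4)$. So there is $\delta>0$ such that the Hessian of $\phi$ in $q$ is at most $-1$ whenever $\|q\|<\delta$ and $\|\psi-\Omega\|<\delta$. By the analytic implicit function theorem there is $\eta\in(0,\delta)$ such that, for $\|\psi-\Omega\|<\eta$, the function $\phi(\psi,\cdot)$ has a critical point $q(\psi)$ in the ball $\|q\|<\delta$, depending analytically on $\psi$. By strict concavity this is its unique maximum on the ball.

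Decrease $\eta$ so that $(1+\delta^2)^{-1/2}\le1-2\eta$. Suppose that $J$ is not of the form $J_q$ with $\|q\|<\delta$. Then $\|\Pi_J\Omega\|\le1-2\eta$ by Lemma \ref{lem:chart}, and therefore
\[
\|\Pi_J\psi\|<1-\eta<\|\Pi_{J_L}\psi\| .
\]
Thus $\rho(\psi)=J_{q(\psi)}$ is the unique maximum on all of $\Lag$. It is analytic in $\psi$, so it has bounded derivatives after we decrease $\eta$ once more.

Let $Z$ be the union of the translates of the ball $\|\psi-\Omega\|<\eta$. Since $\|\Pi_{g\cdot J}U\psi\|=\|\Pi_J\psi\|$, the maximum is unique and equivariant on $Z$. Both actions are isometric, so the bounds on the derivatives hold on $Z$.
\end{proof}

\subsection{The smooth Shale--Stinespring theorem}\label{sec:ss}

From now on a \emph{family in $\O_L(V)$} is a map $g:\mc X\to\O_L(V)$ from a Fr\'echet manifold, with no regularity assumed. A \emph{lift} of $g$ is a choice of implementers $U(x)$.

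\begin{definition}
A \emph{rigging of $(V,\Pol)$} consists of an $\alpha$-invariant rigging $V^\infty\subset V$ and an affine space $\Pol^\infty=J+\HS^\infty$, where $J\in\Lag$ and $\HS^\infty$ is a Fr\'echet subspace of $\HS$. A family \emph{acts smoothly} on this rigging if it acts smoothly on $V^\infty$ and on $\Pol^\infty$. A family is \emph{smoothly implementable} on a rigging $\F^\infty\subset\F$ if near each point it has a lift that acts smoothly on $\F^\infty$.
\end{definition}

\begin{lemma}\label{lem:phase}
\begin{enumerate}[(a)]
\item If two lifts $U$ and $U'$ of a family are smooth on riggings of $\F$, possibly different ones, then $U'=\lambda U$ for a smooth function $\lambda$.
\item If $g$ and $g^{-1}$ have lifts $U$ and $U'$ that are smooth on $\F^\infty$, then $U$ acts smoothly on $\F^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $\psi$ and $\psi'$ in the two riggings with $\langle\psi',\psi\rangle\ne0$. Then $\lambda\langle\psi',\psi\rangle=\langle U'\psi',U\psi\rangle$ is smooth. In (b), $U'U$ is a scalar function $\lambda$ that is smooth on $\F^\infty$, and $U^{-1}=\lambda^{-1}U'$.
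\end{proof}

We will use a linear version of the action on $\Pol$. Given $J\in\Lag$, let $\O_L(V)$ act on $\R\oplus\HS$ by
\begin{equation}\label{eq:linear}
g(\tau,s)=\big(\tau,\ gsg^{-1}+\tau(g\cdot J-J)\big).
\end{equation}
The norm of this operator is at most $1+\|g\cdot J-J\|_2$. The hyperplane $\tau=1$ is equivariantly identified with $\Pol$ by $(1,s)\mapsto J+s$. A Fr\'echet subspace that contains $(1,0)$ meets this hyperplane in a space of the form $J+\HS^\infty$.

\begin{theorem}\label{th:ss}
For any collection of families in $\O_L(V)$, the following are equivalent.
\begin{enumerate}[(a)]
\item There is a rigging of $\F$ on which all of them are smoothly implementable.
\item There is a rigging $(V^\infty,\Pol^\infty)$ of $(V,\Pol)$ on which all of them act smoothly.
\item There are a rigged C$^*$-algebra $\Cl^\infty\subset\Cl(V)$ and a rigged $\Cl^\infty$-module $\F^\infty\subset\F$ such that every family $g$ of the collection is smoothly implementable on $\F^\infty$, and $\theta_g$ acts smoothly on $\Cl^\infty$.
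\end{enumerate}
If a rigging as in (b) is given, one can arrange that $V^\infty\subset\Cl^\infty$.
\end{theorem}

\begin{proof}
Clearly (c) implies (a).

Assume (a), with rigging $\F^\infty$. We apply Proposition \ref{prop:transport} twice, with $K_0=\F$ and $E=\F^\infty$. In both cases $a_t$ is a smooth local lift, or its inverse, along a curve in the parameter space.

First, define $\Phi$ on the open unit ball of $\F$, with values in $V_\R$, by
\begin{equation}\label{eq:Phi}
\langle\Phi(\psi),v\rangle=\langle v\lact\psi,\psi\rangle\qquad(v\in V_\R).
\end{equation}
This is a continuous quadratic map, and $\Phi(U\psi)=g\Phi(\psi)$. We obtain a Fr\'echet subspace of $V_\R$ on which all families act smoothly. If $v$ is orthogonal to it, then the quadratic form \eqref{eq:Phi} vanishes on a dense subspace of $\F$, so $v=0$. Hence its complexification $V^\infty$ is a rigging.

Second, take $\rho:Z\to\Pol$ from Proposition \ref{prop:nearest}. Choose $\psi_0\in Z\cap\F^\infty$ and put $J=\rho(\psi_0)$. The map $\psi\mapsto(1,\rho(\psi)-J)$ is equivariant for the action \eqref{eq:linear}. The norms of the operators \eqref{eq:linear} are locally bounded, because $g_t\cdot J=\rho(a_t\psi_0)$ is continuous. We obtain a Fr\'echet subspace of $\R\oplus\HS$ that contains $(1,0)$, and hence $\Pol^\infty$. This proves (b).

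Assume (b), with $\Pol^\infty=J+\HS^\infty$. Take $J$ as the origin of $\Pol$, and apply Proposition \ref{prop:transport} to the map of Proposition \ref{prop:Pi}, with $b=\theta_g$. We obtain a Fr\'echet space $K^\infty$ of self-adjoint operators that contains $\Pi_J$, and on which all $\theta_g$ act smoothly. By Lemma \ref{lem:algebra} they also act smoothly on the Fr\'echet $*$-algebra
\[
\mc A=\big\langle (V^\infty\cap V_\R)+K^\infty\big\rangle\subset\mc B(\F).
\]
Let $\Omega_J$ be a unit vector in the range of $\Pi_J$, and put
\[
\Cl^\infty=\mc A\cap\Cl(V),\qquad \F^\infty=\mc A\,\Omega_J .
\]
The first is a closed invariant $*$-subalgebra of $\mc A$. It contains $V^\infty$, so it is dense in $\Cl(V)$. The second is the quotient of $\mc A$ by a closed left ideal, and hence a Fr\'echet space with a continuous action of $\mc A$. It is dense in $\F$ by irreducibility.

It remains to find lifts. Let $g$ be a family of the collection and let $x_0$ be a parameter. Choose $\psi_0\in\F^\infty$ with $\theta_{g(x_0)}(\Pi_J)\psi_0\ne0$. Near $x_0$, normalizing $\theta_{g(x)}(\Pi_J)\psi_0$ gives unit vectors $\sigma(x)$ that depend smoothly on $x$ in $\F^\infty$. There is a unique implementer $U(x)$ of $g(x)$ with $U(x)\Omega_J=\sigma(x)$. For $a\in\mc A$ we have
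\[
U(x)\,a\,\Omega_J=\theta_{g(x)}(a)\,\sigma(x),
\]
which is smooth in $\F^\infty$. So $U$ is smooth on $\F^\infty$ by (C3). The same argument applies to $g^{-1}$, and Lemma \ref{lem:phase}(b) gives (c).
\end{proof}

\subsection{Riggings by energy}\label{sec:energy}

Let $A\ge1$ be a self-adjoint operator on $V$ that commutes with $\alpha$ and $P_L$. Let $H=\dG(A|_L)$ be its second quantization, which equals $A_1+\dots+A_n$ on $\Lambda^nL\subset L^{\otimes n}$. We consider the Fr\'echet spaces
\[
V_A=\bigcap_k\dom A^k,\qquad \HS_A=\{s\in\HS:\|A^ksA^k\|_2<\infty\text{ for all }k\},\qquad \F_A=\bigcap_k\dom H^k ,
\]
and the rigged C$^*$-algebra $\Cl_A=\langle V_A\cap V_\R\rangle\subset\Cl(V)$. The algebraic exterior algebra of $L_A=L\cap V_A$ is dense in $\F_A$.

\begin{definition}
A family $g$ in $\O_L(V)$ is \emph{$A$-smooth} if it acts smoothly on $V_A$, and $g\cdot J_L-J_L$ is a smooth map into $\HS_A$.
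\end{definition}

Suppose that $g_t$ acts smoothly on $V_A$. By (C3), for all $k$ and $r$ and every compact interval, $\|A^k(\partial_t^rg_t)A^{-m}\|$ is bounded for some $m$. By (C2) and the Leibniz rule, conjugation by $g_t$ is then smooth on $\HS_A$. So the $A$-smooth families are those that act smoothly on the rigging $(V_A,J_L+\HS_A)$. They are closed under products and inverses. An example is $R(s)=\exp(sJ_LA)$, which is implemented by $e^{isH}$.

\begin{lemma}\label{lem:quadratic}
Let $T_t$ be operators that are smooth on $L_A$, and let $q_t\in\Lambda^2L$ be a smooth curve in $\F_A$. Then $\dG(T_t)$, $\eps(q_t)$ and $\eps(q_t)^*$ extend to $\F_A$ and are smooth on $\F_A$.
\end{lemma}

\begin{proof}
Let $\psi$ have degree $n$. On $L^{\otimes n}$ we have $H\ge n$ and $\|H^k\phi\|\le n^{k-1}\sum_i\|A_i^k\phi\|$. If $C=\|A^kTA^{-m}\|$, then $\|A_i^kT_j\psi\|\le C\|H^{m+k}\psi\|$ for all $i,j$. Summing over $i$ and $j$ gives
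\[
\|H^k\dG(T)\psi\|\le\|A^kTA^{-m}\|\,\|H^{m+2k+1}\psi\| .
\]
The product $\Lambda^2L\otimes\Lambda^nL\to\Lambda^{n+2}L$ has norm at most $\binom{n+2}{2}^{1/2}\le n+1$, and it intertwines $H\otimes1+1\otimes H$ with $H$. On its domain, $1\otimes H\le H\otimes1+1\otimes H\le H\otimes(1+H)$, and these operators commute. Therefore
\[
\|H^k\eps(q)\psi\|\le\|H^kq\|\,\|(1+H)^{k+1}\psi\|,\qquad \|H^k\eps(q)^*\psi\|\le\|q\|\,\|H^{k+1}\psi\| .
\]
Different degrees are orthogonal, so the three estimates hold on $\F_A$. The operators depend $\R$-linearly on $T$ and $q$. We may thus apply the estimates to divided differences and use (C2) and (C3).
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $U$ be a lift of an $A$-smooth family $g$ such that $U\Omega$ is a smooth map into $\F$. Then $U\psi$ is a smooth map into $\F$ for every $\psi\in\F_A$.
\end{lemma}

\begin{proof}
We may assume that the parameter is $t\in\R$. The operators $X_t=g_t^{-1}\dot g_t$ are smooth on $V_A$, are skew-symmetric, and commute with $\alpha$. Moreover, $[X_t,J_L]=g_t^{-1}\partial_t(g_t\cdot J_L)g_t$ is a smooth curve in $\HS_A$. On $\alpha L_A$ we have $P_LX_t=\frac i2P_L[X_t,J_L]$. So this operator equals $T_{q_t}$ for a curve $q_t\in\Lambda^2L$ that is smooth in $\F_A$. By Lemma \ref{lem:quadratic}, the skew-symmetric operators
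\[
\widehat X_t=\dG(P_LX_t|_{L_A})+\eps(q_t)-\eps(q_t)^*
\]
are smooth on $\F_A$. For $w\in\alpha L_A$, the commutators of the three summands with $\iota(w)$ are $\iota(P_L^\perp X_tw)$, $\eps(P_LX_tw)$ and $0$. Taking adjoints to cover $L_A$, we obtain
\begin{equation}\label{eq:comm}
\widehat X_t(v\lact\psi)=X_tv\lact\psi+v\lact\widehat X_t\psi\qquad(v\in V_A,\ \psi\in\F_A).
\end{equation}

Put $\eta_t=U_t^*\partial_t(U_t\Omega)$. For $w\in\alpha L_A$, differentiating $g_tw\lact U_t\Omega=0$ gives $w\lact\eta_t=-X_tw\lact\Omega$. By \eqref{eq:comm} this equals $w\lact\widehat X_t\Omega$. Hence $\eta_t=(\widehat X_t+\lambda_t)\Omega$, where $\lambda_t=\langle\partial_t(U_t\Omega),U_t\Omega\rangle$ is smooth. Put $Y_t=\widehat X_t+\lambda_t$.

If $\psi=v_1\cdots v_n\lact\Omega$ with $v_i\in V_A$, then $U_t\psi=(g_tv_1)\cdots(g_tv_n)\lact U_t\Omega$ is smooth. By \eqref{eq:comm} its derivative is $U_tY_t\psi$. In particular $U_t$ is strongly continuous, and
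\[
U_t\psi-U_{t_0}\psi=\int_{t_0}^tU_\tau Y_\tau\psi\,d\tau .
\]
By density and (C3) this identity holds for all $\psi\in\F_A$. It follows that for a smooth curve $\psi_t$ in $\F_A$, the curve $U_t\psi_t$ is differentiable in $\F$, with derivative $U_t(Y_t\psi_t+\dot\psi_t)$. This has the same form, so $U_t\psi_t$ is smooth.
\end{proof}

\begin{theorem}\label{th:energy}
Every $A$-smooth family is smoothly implementable on $\F_A$. Moreover, $\F_A$ is a rigged module for every rigged C$^*$-algebra in $\Cl(V)$ on which $\theta_{R(s)}$ is smooth. In particular, $(\Cl_A,\F_A)$ satisfies Theorem \ref{th:ss}(c) for the collection of all $A$-smooth families.
\end{theorem}

\begin{proof}
Let $g$ be $A$-smooth. By Proposition \ref{prop:Pi}, the projection $\Pi_{g(x)\cdot J_L}$ is smooth in the operator norm. So $g$ has local lifts $U$ for which $U\Omega$ is smooth in $\F$.

The family $R(s)g(x)$ is $A$-smooth as well. Hence, locally, $e^{isH}U(x)\Omega=\lambda(s,x)\sigma(s,x)$, with $\sigma$ smooth in $\F$ and $\lambda$ a phase. For $\phi\in\F_A$, the function
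\[
\lambda(s,x)\langle\sigma(s,x),\phi\rangle=\langle U(x)\Omega,e^{-isH}\phi\rangle
\]
is smooth. Since $\F_A$ is dense, $\lambda$ is smooth. We may therefore apply Lemma \ref{lem:orbit} to the lift $e^{isH}U(x)$. It shows that $e^{isH}U(x)\psi$ is smooth in $(s,x)$ for every $\psi\in\F_A$. Differentiating at $s=0$, we see that $U(x)\psi\in\F_A$ and that each $H^kU(x)\psi$ is smooth in $x$. So $U$ is smooth on $\F_A$. The same holds for a lift of $g^{-1}$, and Lemma \ref{lem:phase}(b) gives the first claim.

The second claim follows by applying the Leibniz rule to $e^{isH}a\psi=\theta_{R(s)}(a)\,e^{isH}\psi$ at $s=0$. The third follows from Lemma \ref{lem:algebra}.
\end{proof}

The fibres used in \cite{KW} are the space $\F_L^\infty$ of smooth vectors for the Banach Lie group $\Imp_L(V)$, and the algebra $\Cl(V)^\infty$ of smooth vectors for $\O(V)$. They correspond to the case $A=1$, in which $H$ is the number operator $N$.

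\begin{corollary}\label{cor:number}
We have $\F_L^\infty=\bigcap_k\dom N^k$. Smooth maps into the Banach Lie group $\O_L(V)$ are $1$-smooth, and the pair $(\Cl(V)^\infty,\F_L^\infty)$ satisfies Theorem \ref{th:ss}(c) for these families.
\end{corollary}

\begin{proof}
For $A=1$ we have $V_A=V$ and $\HS_A=\HS$. The Banach Lie group structure of $\O_L(V)$ comes from the norm $\|g\|+\|[g,J_L]\|_2$, so smooth maps into it are $1$-smooth. The vacuum is a smooth vector \cite[Lemma 3.2.1]{KW}. Hence Lemma \ref{lem:orbit}, with parameter space $\Imp_L(V)$, gives $\F_1\subset\F_L^\infty$. The converse inclusion holds because $e^{isN}$ is a smooth curve in $\Imp_L(V)$ \cite[Lemma 3.1.7]{KW}. Finally, $\O(V)$ acts smoothly on $\Cl(V)^\infty$ \cite[Proposition 3.2.7]{KW}, so Theorem \ref{th:energy} applies to this algebra.
\end{proof}

\section{Smooth Fock bundles}\label{sec:bundles}

In this section we pass from fibres to bundles, first with a structure group and then without one. We then show that the hypotheses of Theorem \ref{th:A} cannot be simplified.

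\subsection{Associated Fock bundles}

We use the following results of \cite[Propositions 2.1.15, 2.2.8, 2.2.19, Lemma 2.3.11, Theorem 2.3.12]{KW}. Let $\Gt\to\G$ be a central $\U(1)$-extension of Fr\'echet Lie groups. Suppose that $\G$ acts smoothly by $*$-automorphisms on a rigged C$^*$-algebra $\mc C$, and that $\Gt$ acts smoothly and unitarily on a rigged $\mc C$-module $E$. Suppose also that $\U(1)$ acts by scalars and that $\tilde g(a\psi)=(ga)(\tilde g\psi)$. Then for each principal $\G$-bundle $\mc E$, the bundle $(\mc E\times\mc C)/\G$ is a rigged C$^*$-algebra bundle, and $\mc E\times E$ is a rigged module bundle for it, twisted by the lifting gerbe. Each lift $\Et$ untwists it to the rigged module bundle $(\Et\times E)/\Gt$.

\begin{proof}[Proof of Theorem \ref{th:A}]
If (i) holds, then local sections of $\Gt\to\G$ show that $\omega$ is smoothly implementable. So (ii) follows from Theorem \ref{th:ss}.

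Assume (ii), and take $\Cl^\infty$ and $\F^\infty$ from Theorem \ref{th:ss}(c). Each local lift $U$ that acts smoothly on $\F^\infty$ gives a local trivialization $(g,\lambda)\mapsto(g,\lambda U(g))$ of $\Gt$. By Lemma \ref{lem:phase}(a) these make $\Gt$ a Fr\'echet principal $\U(1)$-bundle. If $U$ and $U'$ are such lifts, then $U(g)U'(h)$ and $U(g)^{-1}$ are lifts of $\omega(gh)$ and $\omega(g^{-1})$ that are smooth on $\F^\infty$. By the same lemma, multiplication and inversion are smooth. The action of $\Gt$ on $\F^\infty$ is smooth by construction. This proves (i), and the statements about bundles follow from the results just quoted.

For $J=J_{L'}\in\Lag$ put $b(g)=\omega(g)\cdot J-J$ and
\[
\ell(g)=\|b(g)\|_2^2=4\,\|[\omega(g),P_{L'}]\|_2^2 .
\]
If (ii) holds and $J\in\Pol^\infty$, then $b$ and $\ell$ are smooth, which gives (iii).

Assume (iii). Since the action on $\Pol$ is isometric,
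\[
2\langle b(g),b(h)\rangle=\ell(g)+\ell(h)-\ell(g^{-1}h),
\]
and this is smooth near $(1,1)$. Along a curve near $1$, the squared norm of a divided difference of $b$ is a divided difference of $\langle b(g),b(h)\rangle$ in both variables, and so is bounded. Thus $b$ is smooth near $1$ by (C2), and everywhere by translation. This says that $(1,0)$ has a smooth orbit map under the action \eqref{eq:linear}, and that the norms of this action are locally bounded. If $\G$ has bounded adjoint action, Proposition \ref{prop:vector} now provides $\Pol^\infty$. Replacing the given rigging $V^\infty$ by $V^\infty+\alpha V^\infty$, we obtain (ii).
\end{proof}

\begin{remark}\label{rem:needed}
Condition (i) is necessary for the associated bundle construction to be smooth. Indeed, take the trivial principal $\Gt$-bundle over the base $\Gt$, with the constant section and the diagonal section. The transition function between the two induced trivializations of the associated bundle is the action map $\Gt\times\F^\infty\to\F^\infty$. The riggings are not unique, but by Lemma \ref{lem:phase}(a) the Lie group structure of $\Gt$ does not depend on them. If $\omega$ is norm-smooth, it is the one of \cite{KW}, and with the riggings of Corollary \ref{cor:number} we obtain the bundles of \cite{KW}.
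\end{remark}

\begin{remark}
If one asks only for dense sets of smooth vectors, no condition on the adjoint action is needed. For every Fr\'echet Lie group, the rays in $\F$ with smooth orbit are dense if and only if $V$ has dense smooth vectors and $\ell$ is smooth near $1$ for some $L'$. For necessity, apply $\rho$ and the map \eqref{eq:Phi} to unit vectors on smooth rays; both maps ignore phases. For sufficiency, Proposition \ref{prop:Pi} gives local lifts with $U\Omega_J$ smooth. Then $U(v_1\cdots v_n\lact\Omega_J)$ is smooth for all smooth vectors $v_i\in V$.
\end{remark}

\subsection{Fock bundles without a structure group}

Let $(O_i)$ be an open cover of a Fr\'echet manifold $\mc M$. Let $g_{ij}:O_i\cap O_j\to\O_L(V)$ be families with $g_{ij}g_{jk}=g_{ik}$.

\begin{definition}\label{def:fockbundle}
A \emph{smooth Fock bundle} for $(g_{ij})$ is a rigged Hilbert space bundle over $\mc M$, whose typical fibre is a rigging of $\F$, together with local trivializations over open sets $O_{ia}$ with $\bigcup_aO_{ia}=O_i$. The transition function $U_{ia,jb}$ from $O_{jb}$ to $O_{ia}$ is required to implement $g_{ij}$.
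\end{definition}

The last condition says that the Clifford multiplications in the charts fit together to one by the Hilbert space bundle with transition functions $g_{ij}$. The definition does not ask this multiplication to be smooth.

\begin{proof}[Proof of Theorem \ref{th:B}]
Suppose that the $g_{ij}$ act smoothly on a common rigging, and take $\Cl^\infty$ and $\F^\infty$ from Theorem \ref{th:ss}(c). The automorphisms $\theta_{g_{ij}}$ glue the products $O_i\times\Cl^\infty$ to a rigged C$^*$-algebra bundle. Let $\mc Y=\coprod_iO_i$, and let $\mc Q$ be the $\U(1)$-bundle over $\mc Y^{[2]}$ given by $g_{ij}^*\Imp_L(V)$ on $O_i\cap O_j$. By Lemma \ref{lem:phase}(a), the smooth local lifts give $\mc Q$ a smooth structure that does not depend on the riggings, and composition of implementers is smooth. This defines the bundle gerbe $\mathscr G$.

The map $(U,\psi)\mapsto U\psi$ is smooth, isometric and compatible with composition, and it satisfies $Ua\psi=\theta_{g_{ij}}(a)U\psi$. So it makes $\mc Y\times\F^\infty$ a $\mathscr G$-twisted rigged module bundle in the sense of \cite[Definition 2.3.9]{KW}.

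A trivialization of $\mathscr G$ is a $\U(1)$-bundle $\mc T$ over $\mc Y$ with an isomorphism $\tau:\mc Q\otimes\mathrm{pr}_2^*\mc T\to\mathrm{pr}_1^*\mc T$ compatible with composition. Given one, choose local sections $t_{ia}$ of $\mc T$ over sets $O_{ia}$ that cover $O_i$. The equation
\begin{equation}\label{eq:triv}
\tau(U_{ia,jb}\otimes t_{jb})=t_{ia}
\end{equation}
defines smooth local sections $U_{ia,jb}$ of $\mc Q$ that form a cocycle. They glue the products $O_{ia}\times\F^\infty$ to a smooth Fock bundle, which is a rigged module bundle.

Conversely, the transition functions of a smooth Fock bundle show that all $g_{ij}$ are smoothly implementable on its typical fibre. By Theorem \ref{th:ss} they act smoothly on a common rigging of $(V,\Pol)$. By Lemma \ref{lem:phase}(a) the $U_{ia,jb}$ are smooth sections of $\mc Q$. The scalar functions $U_{ia,ib}$ define a $\U(1)$-bundle $\mc T$ over $\mc Y$ with local sections $t_{ia}$, and \eqref{eq:triv} defines $\tau$.
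\end{proof}

In both proofs, any pair as in Theorem \ref{th:ss}(c) can be used. For $A$-smooth families we may thus take $(\Cl_A,\F_A)$.

\subsection{Two counterexamples}

In this subsection, quaternions act on $\mathbb H=\R^4$ by left multiplication, and $V$ is the complexification of the given space $V_\R$. For $m\ge1$ put
\[
u_m=(1-1/m)^{1/2}\,\qi+m^{-1/2}\,\qj .
\]
This is an orthogonal complex structure on $\mathbb H$, with $\|[\qi,u_m]\|_2=4m^{-1/2}$ and $[\qi,[\qi,u_m]]=-4m^{-1/2}\qj$. We use the following consequence of (C2): a curve in one of the sequence spaces below is smooth if its components are smooth and its componentwise derivatives are locally bounded in that space.

The first example shows that a smooth action on a rigging of $V$ by implementable transformations is not enough. It is in the spirit of \cite{BN}.

\begin{example}\label{ex:one}
Let $V_\R=\ell^2(\N,\mathbb H)$ and $J_L=\bigoplus_mu_m$. Let $\G=\ell^2(\N,\R)$ act by $\omega(y)=\bigoplus_m\exp(\qi\sqrt m\,y_m)$. Then
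\[
\|[\omega(y),J_L]\|_2^2=\sum_m\frac{16}{m}\sin^2(\sqrt m\,y_m)\le16\|y\|^2 ,
\]
so $\omega$ takes values in $\O_L(V)$. Along a smooth curve in $\G$, the $r$-th derivative of the $m$-th block is $O(m^{r/2})$. Hence $\G$ acts smoothly on the rapidly decreasing sequences.

Suppose that some $z\in\Pol$ has a smooth orbit map, and let $z_m$ be its diagonal blocks. The second derivative at $0$ along the $m$-th basis vector has $m$-th block $m[\qi,[\qi,z_m]]$, which must be bounded in $m$. So $[\qi,[\qi,z_m]]$ is square-summable. Since $z_m-u_m$ is square-summable, so is $[\qi,[\qi,u_m]]=-4m^{-1/2}\qj$. This is a contradiction. Thus (i), (ii) and (iii) of Theorem \ref{th:A} all fail.
\end{example}

The second example is a connected Fr\'echet Lie group for which (iii) holds and (ii) fails.

\begin{example}\label{ex:two}
Let $V_\R=\bigoplus_mL^2(\R,\mathbb H)$. Fix a real function $f\in C_c^\infty((-1,1))$ of norm one, and let $\pi$ be the projection onto $f\mathbb H$. Put $s_m=(u_m-\qi)\pi$ and $J_L=\bigoplus_m(\qi+s_m)$. Let $\mathfrak a$ be the Fr\'echet space of sequences $x=(x_m)$ of smooth real functions on $\R$ with
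\[
|x|_k=\sup_m\frac1m\|x_m\|_{C^k(\R)}+\Big(\sum_m\|x_m\|^2_{C^k([-k,k])}\Big)^{1/2}<\infty\qquad\text{for all }k .
\]
Let $\mathfrak b$ be the Banach space of bounded real sequences $y$ with $\sum_my_m^2/m<\infty$. It acts smoothly on $\mathfrak a$ by translating $x_m$ by $y_m$. The group $\G=\mathfrak a\rtimes\mathfrak b$ acts on $V$ by
\[
(\omega(x,y)v)_m(t)=e^{\qi x_m(t)}\,v_m(t-y_m).
\]
The $C^k(\R)$-norms of the $x_m$ grow at most linearly in $m$. So the action is smooth on the rigging defined by the norms $\big(\sum_mm^k\|v_m\|_{H^k}^2\big)^{1/2}$.

The action commutes with $\qi$, so the blocks of $\omega(g)\cdot J_L-J_L$ are $\omega(g)\cdot s_m-s_m$. Consider a smooth curve in $\G$ over a compact interval, and choose $k>1+\sup|y_m|$. We have $|u_m-\qi|=O(m^{-1/2})$. For $r\ge1$, the $r$-th derivative of the $m$-th block therefore has Hilbert--Schmidt norm at most
\[
Cm^{-1/2}\sum_{l=1}^r\big(|\partial^ly_m|+\|\partial^lx_m\|_{C^r([-k,k])}\big),
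\]
where $\partial$ is the derivative along the curve. These sequences are bounded in $\ell^2$. Applied to line segments from the identity, this shows that $\omega(\G)\subset\O_L(V)$. It then shows that the orbit map of $J_L$ is smooth. So (iii) holds.

Suppose that $\G$ acts smoothly on some $\Pol^\infty$. The derived action $\mathfrak a\times\Pol^\infty\to\HS$, $(x,z)\mapsto xz$, is continuous, linear in $x$ and affine in $z$. So there is one $k$ such that $\|xz\|_2\le C_z|x|_k$ for every $z\in\Pol^\infty$.

Fix $z\in\Pol^\infty$, with diagonal blocks $z_m$. As $\sum_m1/m$ diverges, we have $\|z_m-\qi-s_m\|_2\le m^{-1/2}$ for infinitely many $m$. Choose an infinite set $\Sigma$ of such $m$ with $\sum_{m\in\Sigma}1/m<\infty$. Let $y\in\mathfrak b$ be $k+3$ on $\Sigma$ and $0$ elsewhere, and put $z'=\omega(0,y)\cdot z\in\Pol^\infty$. Choose $\chi\in C_c^\infty((k,\infty))$ with $0\le\chi\le1$ and $\chi=1$ on $[k+2,k+4]$. Let $x^{(m)}\in\mathfrak a$ have the single non-zero entry $m\chi$, in place $m$. Then $|x^{(m)}|_k=\|\chi\|_{C^k}$, whereas for $m\in\Sigma$
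\[
\|x^{(m)}z'\|_2\ge m\,\|[\qi\chi,z'_m]\|_2\ge m\,(4m^{-1/2}-2m^{-1/2})=2\sqrt m .
\]
This is a contradiction, so (ii) fails.
\end{example}

The group in Example \ref{ex:two} is not separable. We do not know whether (iii) implies (ii) for all separable Fr\'echet Lie groups. The equivalence of (i) and (ii) is not affected by this question.

\section{Families of Dirac operators, and spinor bundles on loop space}\label{sec:applications}

In this section we give two applications. Diffeomorphisms act on the one-particle space in both, so neither is norm-continuous.

\subsection{Fock bundles of elliptic families}

Let $\mc M$ be a connected Fr\'echet manifold. Suppose that for each $p\in\mc M$ we are given a closed Riemannian manifold $Y_p$, a Euclidean vector bundle $W_p$ over it, and a formally skew-adjoint elliptic differential operator $D_p$ of first order on $W_p$. We call this a \emph{smooth family} if, locally on $\mc M$, the bundles $W_p\to Y_p$ are identified with a fixed one, such that the metrics, the coefficients of $D_p$ and the changes of identification are smooth in all variables. We assume that $\dim\ker D_p$ is even. A family of self-adjoint Dirac operators on Hermitian bundles is included: multiply by $i$ and pass to the underlying real bundles.

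Put $\mc H_p=L^2(Y_p,W_p\otimes\C)$. After multiplication by a smooth positive bundle endomorphism, the local identifications of the spaces $\mc H_p$ are orthogonal. The changes of identification act smoothly on smooth sections.

We use two standard facts about classical pseudodifferential operators on a closed manifold \cite{Se,MP,Gr}. By (C1) they are needed only for one-parameter families.
\begin{enumerate}[label=(P\arabic*)]
\item Where $\lambda$ is not in the spectrum of $-iD_p$, the spectral projection for $(\lambda,\infty)$ is a smooth family of operators of order zero. The spectral projection for a bounded interval with endpoints outside the spectrum is a smooth family of smoothing operators.
\item The operators of order zero form a Fr\'echet algebra that acts continuously on $L^2$-sections and on smooth sections. The holomorphic functional calculus of bounded operators preserves this algebra and its smooth families.
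\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:C}]
Fix $o\in\mc M$, and identify $\mc H_p$ with $\mc H_o$ for $p$ near $o$. Choose $\lambda>0$ below the first positive eigenvalue of $-iD_o$. Near $o$, the numbers $\pm\lambda$ stay outside the spectrum. Let $P_p^+$, $P_p^-$ and $P_p^0$ be the spectral projections of $-iD_p$ for $(\lambda,\infty)$, $(-\infty,-\lambda)$ and $(-\lambda,\lambda)$.

The real structure exchanges $P_p^+$ and $P_p^-$. The range of $P_p^0$ has even dimension, and near $o$ it has a real orthonormal frame that depends smoothly on $p$. Such a frame defines an orthogonal complex structure $j_p$ on it. Then
\[
J_p=i(P_p^+-P_p^-)+j_pP_p^0
\]
is a smooth family of orthogonal complex structures of order zero. Their $i$-eigenspaces are the \emph{spectral Lagrangians}.

The operator $G_p=\frac12(1-J_pJ_o)$ satisfies $G_pJ_o=J_pG_p$ and $G_o=1$. So, near $o$, the operator $T_p=G_p(G_p^*G_p)^{-1/2}$ is orthogonal and $T_pJ_oT_p^{-1}=J_p$. By (P2) it acts smoothly on smooth sections. We use $T_p:\mc H_o\to\mc H_p$ as a local trivialization.

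Consider a second such trivialization around $o'$, marked by primes, and let $\phi_p$ be the change of identification. The transition function $g(p)=T_p'^{-1}\phi_pT_p$ and its inverse are smooth on smooth sections, and
\[
g(p)J_og(p)^{-1}-J'_{o'}=T_p'^{-1}\big(\phi_pJ_p\phi_p^{-1}-J'_p\big)T'_p .
\]
The two complex structures in the bracket agree outside a bounded part of the spectrum. By (P1), the right-hand side is a smooth family of smoothing operators.

Now fix one point $o$, and put $V=\mc H_o$, $J_L=J_o$ and $A=1+|D_o|$. The operator $A$ commutes with $J_L$ by the choice of $\lambda$. By elliptic regularity, $V_A$ is the space of smooth sections and $\HS_A$ consists of the smoothing operators in $\HS$. As $\mc M$ is connected, a finite composite of values of transition functions identifies any other $\mc H_{o'}$ with $V$. This identification preserves smooth sections, and it preserves the complex structures up to a smoothing operator. We fix one for each $o'$. The transition functions then form an $A$-smooth cocycle in $\O_L(V)$. The claim follows from Theorems \ref{th:B} and \ref{th:energy}, since $V_A\subset\Cl_A$.
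\end{proof}

By \cite[Proposition 3.1.2]{KW}, the $\U(1)$-bundle of the resulting gerbe consists of the unitary equivalences between the Fock spaces of two spectral Lagrangians.

\subsection{Reparametrizations of loops}

Let $d\ge5$. We use the odd Fock extension of \cite[Section 6.2]{KW}. Here $V$ is the space of $2\pi$-antiperiodic $L^2$-functions with values in $\C^d$, and $L$ is spanned by the modes $e^{-i(n+1/2)t}$ with $n\ge0$. The loop group $L\Spin(d)$ acts pointwise, and the pullback of \eqref{eq:ce} is its basic central extension $\widetilde{L\Spin}(d)$ \cite[Proposition 6.2.1]{KW}.

Let $\mc D$ be the group of diffeomorphisms $\varphi$ of $\R$ with $\varphi(t+2\pi)=\varphi(t)+2\pi$, modulo translation by $4\pi$. It is the double cover of $\Diff^+(S^1)$, and it acts on $V$ by $\omega(\varphi)^{-1}v=(\varphi')^{1/2}\,v\circ\varphi$. Together these actions define a homomorphism $\omega$ on $\G=L\Spin(d)\rtimes\mc D$. We put $A=2|d/dt|$.

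\begin{lemma}\label{lem:circle}
The homomorphism $\omega$ is $A$-smooth.
\end{lemma}

\begin{proof}
The space $V_A$ consists of the smooth antiperiodic functions, on which $\G$ acts smoothly. For the rest we use the classical kernel computation \cite[Chapter 6]{PS}. The operator $J_L$ has the principal value kernel $1/(2\pi\sin\frac{t-s}2)$. For $\gamma\in L\Spin(d)$ and $\varphi\in\mc D$, the operators $\omega(\gamma)\cdot J_L-J_L$ and $\omega(\varphi)^{-1}\cdot J_L-J_L$ thus have kernels $(h(t,s)-1)/(2\pi\sin\frac{t-s}2)$, where
\[
h(t,s)=\gamma(t)\gamma(s)^{-1}\quad\text{and}\quad h(t,s)=\frac{\varphi'(t)^{1/2}\varphi'(s)^{1/2}\sin\frac{t-s}2}{\sin\frac{\varphi(t)-\varphi(s)}2},
\]
respectively. In both cases $h$ is periodic, equals $1$ on the diagonal, and is jointly smooth in $t$, $s$ and the group element. By Hadamard's lemma the kernels are jointly smooth.
\end{proof}

So $\Gt$ is a Fr\'echet Lie group that acts smoothly on $\F_A$. It contains $\widetilde{L\Spin}(d)$ and a central extension $\widetilde{\mc D}$ of $\mc D$.

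Let $E$ be a spin vector bundle of rank $d$ over a manifold $M$. A \emph{loop spin structure} is a lift $\Et$ of $L\Spin(E)$ to $\widetilde{L\Spin}(d)$. We call it \emph{equivariant} if the reparametrization action of $\Diff^+(S^1)$ on $L\Spin(E)$ is lifted to a smooth action on $\Et$ with $\varphi(\tilde e\tilde\gamma)=\varphi(\tilde e)\varphi(\tilde\gamma)$. Here $\varphi$ acts on $\widetilde{L\Spin}(d)$ by the automorphism that covers reparametrization and fixes $\U(1)$. This automorphism is unique, because $L\Spin(d)$ is connected and its Lie algebra is perfect. Kottke and Melrose \cite{KoM} construct equivariant loop spin structures on compact string manifolds of dimension at least $5$; see also \cite{Wa}.

\begin{theorem}\label{th:loop}
For every loop spin structure $\Et$, the bundle
\[
\mathbb S_A=(\Et\times\F_A)/\widetilde{L\Spin}(d)
\]
over $LM$ is a rigged module bundle for $(L\Spin(E)\times\Cl_A)/L\Spin(d)$, and it is fibrewise dense in the odd spinor bundle of \cite{KW}. If $\Et$ is equivariant, then $\widetilde{\mc D}$ acts smoothly and isometrically on $\mathbb S_A$. The action covers the reparametrization of loops and is compatible with Clifford multiplication.
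\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{lem:circle} and Theorems \ref{th:energy} and \ref{th:A}. We have $\F_A\subset\F_L^\infty$ densely, by $N\le H$ and Corollary \ref{cor:number}.

Let $\tilde\varphi\in\widetilde{\mc D}$ lie over $\varphi$. By the uniqueness noted above, $\varphi(\tilde\gamma)=\tilde\varphi\tilde\gamma\tilde\varphi^{-1}$ in $\Gt$. Hence
\[
\tilde\varphi\,[\tilde e,\psi]=[\varphi(\tilde e),\tilde\varphi\psi]
\]
is well-defined. It is smooth, because the actions on $\Et$ and on $\F_A$ are smooth. Since $\tilde\varphi$ implements $\omega(\varphi)$, it is compatible with the action $[e,a]\mapsto[\varphi(e),\theta_{\omega(\varphi)}(a)]$ on the Clifford bundle.
\end{proof}

\begin{remark}
The smaller fibre is necessary. Over a constant loop, rotation by $s$ acts on the completed fibre as $e^{isH/2}$, up to a smooth phase. The fibre $\F_L^\infty$ of \cite{KW} contains all of $L$, and the orbit of a vector in $L\setminus\dom A$ is not differentiable.
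\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{BN} D. Belti\c{t}\u{a} and K.-H. Neeb, \emph{A non-smooth continuous unitary representation of a Banach--Lie group}, J. Lie Theory 18 (2008). arXiv:0811.4234.

\bibitem{BMW} P. Bouwknegt, V. Mathai and S. Wu, \emph{Bundle gerbes and moduli spaces}. arXiv:1107.3687.

\bibitem{CMM} A. Carey, J. Mickelsson and M. Murray, \emph{Index theory, gerbes, and Hamiltonian quantization}, Comm. Math. Phys. 183 (1997). arXiv:hep-th/9511151.

\bibitem{GW} R. Goodman and N. Wallach, \emph{Projective unitary positive-energy representations of $\Diff(S^1)$}, J. Funct. Anal. 63 (1985).

\bibitem{Gr} B. Gramsch, \emph{Relative Inversion in der St\"orungstheorie von Operatoren und $\Psi$-Algebren}, Math. Ann. 269 (1984).

\bibitem{JN} B. Janssens and K.-H. Neeb, \emph{Projective unitary representations of infinite dimensional Lie groups}, Kyoto J. Math. 59 (2019). arXiv:1501.00939.

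\bibitem{KoM} C. Kottke and R. Melrose, \emph{Equivalence of string and fusion loop-spin structures}. arXiv:1309.0210.

\bibitem{KM} A. Kriegl and P. Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

\bibitem{KW} P. Kristel and K. Waldorf, \emph{Smooth Fock bundles, and spinor bundles on loop space}. arXiv:2009.00333.

\bibitem{KWfusion} P. Kristel and K. Waldorf, \emph{Connes fusion of spinors on loop space}. arXiv:2012.08142.

\bibitem{Lott} J. Lott, \emph{Higher-degree analogs of the determinant line bundle}, Comm. Math. Phys. 230 (2002).

\bibitem{Lu} M. Ludewig, \emph{The spinor bundle on loop space}. arXiv:2305.12521.

\bibitem{MP} R. Melrose and P. Piazza, \emph{Families of Dirac operators, boundaries and the $b$-calculus}, J. Differential Geom. 46 (1997).

\bibitem{Ne1} K.-H. Neeb, \emph{Semibounded representations and invariant cones in infinite dimensional Lie algebras}, Confluentes Math. 2 (2010). arXiv:0911.4412.

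\bibitem{Ne2} K.-H. Neeb, \emph{On differentiable vectors for representations of infinite dimensional Lie groups}, J. Funct. Anal. 259 (2010). arXiv:1002.1602.

\bibitem{NSZ} K.-H. Neeb, H. Salmasian and C. Zellner, \emph{Smoothing operators and $C^*$-algebras for infinite dimensional Lie groups}. arXiv:1505.02659.

\bibitem{PR} R. Plymen and P. Robinson, \emph{Spinors in Hilbert space}, Cambridge University Press, 1994.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{Se} R. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967).

\bibitem{SS} D. Shale and W. F. Stinespring, \emph{Spinor representations of infinite orthogonal groups}, J. Math. Mech. 14 (1965).

\bibitem{TL} V. Toledano Laredo, \emph{Integrating unitary representations of infinite-dimensional Lie groups}, J. Funct. Anal. 161 (1999).

\bibitem{Wa} K. Waldorf, \emph{String geometry vs. spin geometry on loop spaces}, J. Geom. Phys. 97 (2015). arXiv:1403.5656.

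\end{thebibliography}

\end{document}
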